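# Rapid decay does not make a group a quantum metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Rieffel asked whether Connes' length-function spectral triple is a compact quantum metric space for every group with rapid decay. We show that it is not. The finitely presented, torsion-free group $(\mathbb Z^4\rtimes F_3)*\mathbb Z$ has rapid decay, yet for every finite generating set its Connes distance takes the value $+\infty$. No fixed number of iterated commutators repairs this for all groups with rapid decay. We also show that being a quantum metric space depends on the generating set, that having finite diameter depends on the generating set, and that there are amenable counterexamples.

## 1. Introduction

The Gromov–Hausdorff propinquity and its covariant version [La] are defined only on compact quantum metric spaces. Latrémolière proposes in [La] to apply them to crossed products, and notes that this first requires understanding the metric geometry of those algebras. Even for group C\*-algebras it has not been known how widely the theory applies.

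Let $G$ be a group with a finite generating set $S$ and word length $\ell$ (inverses of generators are always allowed). We identify $\mathbb CG$ with its image under the left regular representation, and write $\tau$ for the canonical trace. Following Connes [Co], let $D$ be multiplication by $\ell$ on $\ell^2(G)$. Put
$$\partial a=[D,a],\qquad L_k(a)=\|\partial^ka\|,\qquad L=L_1,$$
and, for states $\mu,\nu$ of $C_r^*(G)$,
$$d_k(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|: a\in\mathbb CG,\ L_k(a)\le1\}.$$
Call $(G,S)$ *metric* if $d_1$ induces the weak\* topology. This is Rieffel's condition for a compact quantum metric space.

### Previous results

The pair $(G,S)$ is known to be metric in these cases:

- $G=\mathbb Z^d$ (Rieffel [Ri]);
- $G$ is hyperbolic (Ozawa–Rieffel [OR]);
- $G$ has polynomial growth (Christ–Rieffel [CR]);
- $G$ is the product of a metric group with a finite, abelian or infinite dihedral group, with the sum of the word lengths (Austad–Kyed [AK]).

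Hyperbolic groups and groups of polynomial growth have *rapid decay*: $\|a\|\le C\|(1+\ell)^sa\|_2$ on $\mathbb CG$ for some $C,s$. Antonescu and Christensen [AC] proved that under rapid decay $d_k$ induces the weak\* topology for some $k$ depending on the group.

The first non-metric word lengths were found by Klisse [Kl], on $(\mathbb Z/2)\wr F_d$ with $d\ge2$. These groups are not amenable and do not have rapid decay. The following questions remained open.

1. Does rapid decay imply the metric property? This is asked in [CR] and recorded as open in [Kl] and [Au].
2. Is the metric property independent of $S$? This is asked in [Kl].
3. Is finiteness of the $d_1$-diameter independent of $S$? This goes back to [Ri]; see [Kl].
4. Is there a finitely generated amenable counterexample? This is asked in [Kl].

### New results

We answer all four questions. Define
$$A_n=\mathbb Z[T]/((T-1)^{n+1})\cong\mathbb Z^{n+1},\qquad N_n=A_n\rtimes\langle t\rangle,$$
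$$P_n=A_n\rtimes F(t,u_0,u_1),\qquad G_n=P_n*\langle b\rangle .$$
Here $t$ acts by multiplication by $T$, the free generators $u_0,u_1$ act trivially, and $b$ has infinite order. The group $N_n$ is nilpotent. Let $s\in A_n$ be the class of the polynomial $1$.

**Theorem A.** *The group $G_n$ is finitely presented, torsion-free, and has rapid decay. If $n>2k\ge2$, then for every finite generating set of $G_n$ there is a state $\mu$ with $d_k(\mu,\tau)=\infty$.*

Thus $G_3$ answers Question 1 negatively, and the order $k$ in the Antonescu–Christensen theorem cannot be chosen uniformly.

**Theorem B.** *Let $\Gamma=N_2\times N_2\times F(f_1,f_2,u_0,u_1)$, and let $s_i,t_i$ be the generators $s,t$ of the $i$-th factor. Put*
$$S=\{s_1,t_1,s_2,t_2,f_1,f_2,u_0,u_1\},\qquad S'=\{s_1,t_1,s_2,t_2,t_1f_1,t_2f_2,u_0,u_1\}.$$
*Then $(\Gamma,S)$ is metric and $(\Gamma,S')$ is not.*

The positive half follows from Proposition 5, which extends the product theorem of [AK] to all factors of polynomial growth. The negative half bears on the program of [La]. The set $S'$ presents $C_r^*(\Gamma)$ as a crossed product of the quantum metric space $C^*(N_2\times N_2)$ by a free group acting by inner automorphisms. Even such a crossed product, with its word-length seminorm, can fall outside the domain of the propinquity.

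**Theorem C.** *For the lamplighter group $(\mathbb Z/2)\wr\mathbb Z$, with lamp $s$ and shift $t$, the $d_1$-diameter is at most $4\pi$ for the generating set $\{s,t\}$ and is infinite for $\{t,st\}$.*

### Method

The element $(T-1)^n$ is central in $P_n$. If a path contains the segment $t^{nr}$, any of its first $r^n$ powers can be inserted at bounded cost. We build many words that contain this segment and are rearrangements of one another in boundedly many pieces. Their lengths then agree up to a constant in every word metric. Averaging over them gives positive elements of norm about one, small trace and bounded commutator. Nesting $K$ such elements gives norm of order $K$ and commutator $O(\sqrt K)$.

Several ingredients have precedents. Austad and Kyed [AK] use the geometric tail of free cancellation for matrices over $\mathbb CF_2$. Klisse [Kl] inserts lamps into geodesics to handle arbitrary generating sets. Splitting convolution operators according to cancellation goes back to Haagerup [Ha], and limits of translates of $\ell$ are used in [Ri].

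## 2. Preliminaries

A *band operator* is a finite sum of operators $gM_f$, where $g\in G$ and $M_f$ is multiplication by a bounded function. We write $1_X$ for the projection onto $\ell^2(X)$. For $\varphi:G\to\mathbb R$, let $\partial_\varphi B$ be the matrix $(\varphi(x)-\varphi(y))B(x,y)$. Thus $\partial=\partial_\ell$ is a derivation on band operators. We use four standard facts.

**(F1)** $(G,S)$ is metric if and only if $\{a\in\mathbb CG:\tau(a)=0,\ L(a)\le1\}$ is totally bounded in norm [OR, Proposition 1.3].

**(F2)** If $\{a\in\mathbb CG:\tau(a)=0,\ L_k(a)\le1\}$ is unbounded, then $d_k(\mu,\tau)=\infty$ for some state $\mu$. This is the uniform boundedness principle, since states span the dual space.

**(F3)** If $B(x,y)=0$ whenever $|\ell(x)-\ell(y)|>R$, then $\|\partial^kB\|\le R^k\|B\|$. This is Bernstein's inequality for the trigonometric polynomial $\theta\mapsto e^{i\theta D}Be^{-i\theta D}$.

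**(F4)** Call $\varphi$ *admissible* if $\|\partial_\varphi a\|\le L(a)$ for all $a\in\mathbb CG$. Each function $x\mapsto\ell(xy)$ is admissible, because $a$ commutes with right translations. Admissibility is preserved by changing sign, adding constants, convex combinations and pointwise limits.

Put $z=(T-1)^n\in A_n$. It is central in $N_n$ and in $P_n$. Inside these groups we write $A_n$ multiplicatively, so $jz$ becomes $z^j$ and $\pm T^p$ becomes $t^ps^{\pm1}t^{-p}$.

**Lemma 1.** *If $r\ge2$ and $0\le j<r^n$, then $jz$ is a sum of at most $n2^n$ terms $\pm T^p$ with $0\le p\le nr$.*

*Proof.* Write $j=\sum_{i<n}c_ir^i$ with $0\le c_i<r$. Since $T^p-1\equiv p(T-1)$ modulo $(T-1)^2$, in $A_n$ we have
$$c_ir^iz=(T^{c_i}-1)(T^r-1)^i(T-1)^{n-1-i}.$$
Expand each product. ∎

## 3. An averaging construction

Let $F$ be a free group whose basis contains $u_0,u_1$, and let $w:G\to F$ be any map. Let $\Sigma=\{u_0,u_1\}^d$ be the set of positive words of length $d\ge1$.

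For $\sigma\in\Sigma$ and $v\in G$, let $j_\sigma(v)$ be the number of letters of $\sigma$ that cancel against the reduced word $w(v)$ in the product $\sigma w(v)$. Put $X_\sigma=\{v:j_\sigma(v)=d\}$. The sets $X_\sigma$ are pairwise disjoint. For each $v$, some $\sigma$ has $j_\sigma(v)=0$, and
$$|\{\sigma:j_\sigma(v)\ge j\}|\le2^{-j}|\Sigma|.\tag{1}$$

Suppose we are given elements $g_\sigma\in G$, an element $h\in\mathbb CG$ with support $Z$, and a constant $C_0$, such that:

- **(H1)** The sets $g_\sigma Z(G\setminus X_\sigma)$ are pairwise disjoint.
- **(H2)** If $\alpha\in Z$, $v\notin X_\sigma$ and $j_{\sigma'}(v)=0$, then $|\ell(g_\sigma\alpha v)-\ell(g_{\sigma'}v)|\le C_0(1+j_\sigma(v))$.

Define
$$V=|\Sigma|^{-1/2}\sum_\sigma g_\sigma h\in\mathbb CG,\qquad U=|\Sigma|^{-1/2}\sum_\sigma g_\sigma h\,1_{G\setminus X_\sigma},$$
$$\varepsilon=\Big\||\Sigma|^{-1}\sum_\sigma g_\sigma hh^*g_\sigma^{-1}\Big\|^{1/2}.$$

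**Proposition 2.** *Under these hypotheses:*

(a) *$(1-|\Sigma|^{-1/2})\|h\|\le\|U\|\le\|h\|$.*

(b) *$\|V-U\|\le\varepsilon$ and $\tau(VV^*)\le4\varepsilon^2$.*

(c) *If $|\varphi-\ell|\le C_0$ on $G$, then $\|\partial_\varphi^k(UU^*)\|\le C(k,C_0)\|h\|_1^2$.*

*Proof.* (a) By (H1) the summands of $U$ have orthogonal ranges, so
$$\|U\xi\|^2=|\Sigma|^{-1}\sum_\sigma\|h(\xi-1_{X_\sigma}\xi)\|^2.\tag{2}$$
This gives the upper bound. Since $\sum_\sigma\|1_{X_\sigma}\xi\|^2\le\|\xi\|^2$, the triangle inequality also gives $\|U\xi\|\ge\|h\xi\|-|\Sigma|^{-1/2}\|h\|\|\xi\|$.

(b) The operator $V-U$ is the product of the row $(|\Sigma|^{-1/2}g_\sigma h)_\sigma$, of norm $\varepsilon$, and the column $(1_{X_\sigma})_\sigma$, of norm at most one. Applying $\tau$ to the operator in the definition of $\varepsilon$ gives $\|h\|_2\le\varepsilon$. By (2), $\|U\delta_e\|\le\|h\|_2$. Hence $\tau(VV^*)=\|V\delta_e\|^2\le4\varepsilon^2$.

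(c) For each $v$ choose $\sigma'$ with $j_{\sigma'}(v)=0$, and set $\psi(v)=\ell(g_{\sigma'}v)$. Let $U_i$ be the matrix $(\varphi(x)-\psi(v))^iU(x,v)$. Then
$$U_i\xi=|\Sigma|^{-1/2}\sum_\sigma\sum_{\alpha\in Z}h(\alpha)\,g_\sigma\alpha\,(f_{\sigma,\alpha}\xi),$$
where $f_{\sigma,\alpha}(v)=(\varphi(g_\sigma\alpha v)-\psi(v))^i$ off $X_\sigma$, and $f_{\sigma,\alpha}=0$ on $X_\sigma$.

The terms for different $\sigma$ are orthogonal. So (H2) and (1) give
$$\|U_i\xi\|^2\le\|h\|_1^2\sum_v|\xi(v)|^2\,\frac1{|\Sigma|}\sum_\sigma\big(2C_0(1+j_\sigma(v))\big)^{2i}\le C(i,C_0)\|h\|_1^2\|\xi\|^2.$$
Finally, the binomial theorem gives $\partial_\varphi^k(UU^*)=\sum_i(-1)^{k-i}\binom kiU_iU_{k-i}^*$. ∎

## 4. Proof of Theorem A

Fix $n>2k$, and write $A=A_n$, $F=F(t,u_0,u_1)$, $P=P_n$ and $G=G_n$. Clearly $G$ is finitely presented and torsion-free.

Finitely generated free groups and nilpotent groups have rapid decay. The property passes to direct products, free products and finitely generated subgroups [Ha, Jo]; see also [CHR]. The group $P$ embeds in $N_n\times F$ by $\alpha\omega\mapsto(\alpha t^{q},\omega)$, where $q$ is the exponent sum of $t$ in $\omega\in F$. Hence $P$ and $G$ have rapid decay.

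Now fix an arbitrary finite generating set $S$ of $G$, with word length $\ell$. In this section, $C$ and $O(1)$ depend only on $n$, $k$ and $S$.

### 4.1. Cutting geodesics

Every $v\in G$ is uniquely $pv'$, where $p\in P$ and $v'$ is trivial or has normal form beginning with a power of $b$. Let $w(v)$ be the image of $p$ in $F$. We say that $p\in P$ *lies over* $w(p)$.

Let $\mathcal X$ be the Cayley graph of $G$ for the generators $s,t,u_0,u_1,b$. Call a product $x\cdot y$ *clean* if every path in $\mathcal X$ from $e$ to $xy$ passes through $x$. The graph $\mathcal X$ is a tree of copies of the Cayley graphs of $P$ and $\langle b\rangle$. So $x\cdot y$ is clean in each of these cases:

- $x$ or $y$ is trivial;
- the last syllable of $x$ and the first syllable of $y$ lie in different factors;
- these two syllables are both positive powers of $b$.

**Lemma 3.** *There is a finite set $E\subset G$ such that the following hold.*

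(a) *If $x\cdot y$ is clean, then $\ell(xy)=\ell(x)+\ell(y)+O(1)$.*

(b) *If $x\cdot(gy)$ and $g\cdot y$ are clean, then*
$$\ell(xgy)=\min_{c,c'\in E}\big[\ell(xc)+\ell(c^{-1}gc')+\ell(c'^{-1}y)\big].$$

(c) *If $x\in P$ lies over a reduced concatenation $\omega_1\omega_2$, then $x=x_1x_2$, where $x_i\in P$ lies over $\omega_i$ and $\ell(x_1)+\ell(x_2)\le\ell(x)+C$.*

*Proof.* Let $E$ be a ball about $e$ in $\mathcal X$ containing $S$. Take an $S$-geodesic from $e$ to an element $x_*$, and replace each step by a geodesic of $\mathcal X$. If $v$ is a vertex of the resulting path, the starting point of the $S$-step containing it lies in $vE$. Therefore
$$\ell(v)+\ell(v^{-1}x_*)\le\ell(x_*)+C.$$
This proves (a).

In (b), the path to $xgy$ visits $x$ and afterwards $xg$. So the $S$-geodesic visits points $xc$ and $xgc'$ in that order, with $c,c'\in E$. This gives "$\ge$". The triangle inequality gives "$\le$".

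For (c), observe that $w$ changes only along edges of $\mathcal X$ inside $P$, and then moves to an adjacent vertex of the Cayley tree of $F$. So the path to $x$ has a first vertex $x_1$ with $w(x_1)=\omega_1$, and this vertex lies in $P$. Put $x_2=x_1^{-1}x$. ∎

### 4.2. The words

Let $m\ge1$ and $r=m2^m$. Let $\Theta$ be the concatenation, in a fixed order, of all words in $\{u_0,u_1\}^m$. It has length $r$. For $\rho\in\{u_0,u_1\}^m$, let $\Theta_\rho$ be the same concatenation with the term $\rho$ omitted.

Take $d=2nm$, so that $|\Sigma|=2^{2nm}\ge r^n$. Write $\sigma\in\Sigma$ as $\sigma_1\cdots\sigma_{2n}$ with each $\sigma_i$ of length $m$. Put
$$\beta_\sigma=\Theta_{\sigma_1}\cdots\Theta_{\sigma_{2n}}\,\sigma,\qquad g_\sigma=\beta_\sigma\,b\,t^{nr}\beta_\sigma,\qquad h=r^{-n}\sum_{0\le j<r^n}z^j.$$

The $\beta_\sigma$ are distinct positive words. Each is obtained from $\Theta^{2n}$ by making at most $4n$ cuts and permuting the pieces. So for any $\sigma,\sigma'$ there are words $\omega_i$ in $u_0,u_1$ and a permutation $\pi$ with
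$$\beta_\sigma=\omega_1\cdots\omega_M,\qquad\beta_{\sigma'}=\omega_{\pi(1)}\cdots\omega_{\pi(M)},\qquad M\le8n+1.\tag{3}$$
All the $\omega_i$ commute with $A$.

**Lemma 4.** *These data satisfy (H1) and (H2), with $C_0$ independent of $m$. Moreover $\varepsilon\le2r^{-n/2}$.*

*Proof.* Write $v=pv'$ as in §4.1, and set $x_\sigma=t^{nr}\beta_\sigma p$. Suppose $v\notin X_\sigma$. Then $x_\sigma$ lies over a reduced word beginning with $t^{nr}$. Hence
$$g_\sigma z^jv=\beta_\sigma\cdot b\cdot(z^jx_\sigma)\cdot v'\tag{4}$$
is in normal form. Its first syllable determines $\sigma$, which proves (H1). By Lemma 3(a),
$$\ell(g_\sigma z^jv)=\ell(\beta_\sigma)+\ell(z^jx_\sigma)+\ell(v')+O(1).\tag{5}$$

*Step 1: powers of $z$ have bounded cost.* Let $x\in P$ lie over a reduced word beginning with $t^{nr}$, and let $0\le q\le nr$. Use Lemma 3(c) to write $x=x_1x_2$ with $x_1$ over $t^q$. Since $A$ is abelian,
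$$x_1s^{\pm1}x_2=(t^qs^{\pm1}t^{-q})x.$$
This element lies over the same word as $x$ and has length at most $\ell(x)+C$. By Lemma 1, multiplication by $z^{\pm j}$ takes at most $n2^n$ such steps. So
$$\ell(z^jx_\sigma)=\ell(x_\sigma)+O(1)\qquad(0\le j<r^n).\tag{6}$$

*Step 2: rearrangement has bounded cost.* Apply Lemma 3(c) repeatedly to (3). We get $\beta_\sigma=\prod_i(\alpha_i\omega_i)$ with $\alpha_i\in A$ and $\sum_i\ell(\alpha_i\omega_i)\le\ell(\beta_\sigma)+C$. Necessarily $\prod_i\alpha_i=e$, so permuting the factors gives $\beta_{\sigma'}$. By symmetry,
$$\ell(\beta_{\sigma'})=\ell(\beta_\sigma)+O(1).\tag{7}$$

We claim that for $v\notin X_\sigma$ and every $\sigma'$,
$$\ell(x_{\sigma'})\le\ell(x_\sigma)+C(1+j_\sigma(v)).\tag{8}$$
Let $\gamma$ be the suffix of $\beta_\sigma$ that cancels against $w(v)$. Thus $|\gamma|=j_\sigma(v)$ and $w(v)=\gamma^{-1}w'$. Write $\omega_i=\omega_i'\gamma_i$, where $\gamma_i$ is the part of $\omega_i$ inside this suffix. Then $x_\sigma$ lies over the reduced word $t^{nr}\omega_1'\cdots\omega_M'w'$. Lemma 3(c) gives
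$$x_\sigma=y_0(\alpha_1\omega_1')\cdots(\alpha_M\omega_M')y_1,$$
where $y_0$ lies over $t^{nr}$, $\alpha_i\in A$, and the lengths of the $M+2$ factors sum to at most $\ell(x_\sigma)+C$.

With $\alpha=\prod_i\alpha_i$, this reads $x_\sigma=y_0\alpha\beta_\sigma\gamma^{-1}y_1$. Now $y_0\alpha\in t^{nr}A$, and $A$ commutes with $\beta_\sigma$ and $\beta_{\sigma'}$. Hence
$$x_{\sigma'}=t^{nr}\beta_{\sigma'}\beta_\sigma^{-1}t^{-nr}x_\sigma=y_0\alpha\beta_{\sigma'}\gamma^{-1}y_1=y_0\Big[\prod_i(\alpha_{\pi(i)}\omega'_{\pi(i)})\gamma_{\pi(i)}\Big]\gamma^{-1}y_1.$$
The new factors $\gamma_i$ and $\gamma^{-1}$ have total length at most $Cj_\sigma(v)$. This proves (8).

If $j_{\sigma'}(v)=0$, we may apply (8) in both directions. Together with (5), (6) and (7), this proves (H2).

*Step 3: the bound on $\varepsilon$.* Let $Y\subset G$ be the set of elements whose normal form does not begin with a negative power of $b$. Since $z$ is central in $P$, the number $|\Sigma|^{1/2}\varepsilon$ is the norm of the row $(\beta_\sigma bh)_\sigma$. Split $h=1_Yh+1_{G\setminus Y}h$.

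The sets $\beta_\sigma bY$ are disjoint. So the row $(\beta_\sigma b1_Yh)_\sigma$ has norm at most one.

Each coset $\langle z\rangle x$ contains at most one element of $G\setminus Y$. Hence $1_{G\setminus Y}hh^*1_{G\setminus Y}=\|h\|_2^2\,1_{G\setminus Y}$, and the other row has norm at most $|\Sigma|^{1/2}\|h\|_2$.

Therefore $\varepsilon\le|\Sigma|^{-1/2}+\|h\|_2\le2r^{-n/2}$. ∎

### 4.3. Blocks of a single type

Call the elements $g_\sigma z^jb$, for $\sigma\in\Sigma$ and $0\le j<r^n$, *blocks*. There are $|\Sigma|r^n$ of them. If $g$ is a block and $y\in Y$, then $gy\in Y$, and the first and third syllables of $gy$ determine $g$.

The *type* of a block $g$ is the integer matrix $(\ell(c^{-1}gc'))_{c,c'\in E}$. By (H2) with $v=b$, the lengths of all blocks differ by $O(1)$. So at most $C$ types occur for a given $m$. Choose a set $\Omega$ of blocks of a single type with $|\Omega|\ge|\Sigma|r^n/C$. Put
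$$\xi=|\Omega|^{-1/2}\sum_{g\in\Omega}g\in\mathbb CG,\qquad W=\xi\,1_Y.$$
Then $W^*W=1_Y$. The ranges of $W$ and, by (4), of $U$ lie in $\ell^2(Y)$. We claim that
$$W^*UU^*W=c\,1_Y\quad\text{for a scalar }c\ge1/C.\tag{9}$$

Let $y\in Y$. By (4), only the $\sigma$-summand of $U^*$ acts nontrivially on $\delta_{g_\sigma z^jby}$. Also $w=e$ on $\langle z\rangle by$, so this coset misses $X_\sigma$. Therefore
$$U^*W\delta_y=f\delta_{by},\qquad f=(|\Sigma||\Omega|)^{-1/2}\sum_{g_\sigma z^jb\in\Omega}h^*z^j\in\mathbb C\langle z\rangle.$$
The cosets $\langle z\rangle by$ for $y\in Y$ are distinct. So the identity in (9) holds with $c=\|f\|_2^2$.

The coefficients of $f$ are nonnegative, fewer than $2r^n$ of them are nonzero, and their sum is $(|\Omega|/|\Sigma|)^{1/2}$. By Cauchy–Schwarz, $c\ge|\Omega|/(2r^n|\Sigma|)\ge1/C$.

### 4.4. Nesting

Fix $K\ge1$. We will choose parameters $m_1,\dots,m_K$ successively. A subscript $\nu$ marks the objects built from $m_\nu$. Put $\eta_0=1$ and
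$$\eta_\nu=\xi_1\cdots\xi_\nu,\qquad J_\nu=\eta_\nu1_Y,\qquad\Pi_\nu=J_\nu J_\nu^*,\qquad Q_\nu=J_{\nu-1}U_\nu U_\nu^*J_{\nu-1}^*.$$
We have $J_\nu=J_{\nu-1}W_\nu$ and $J_\nu^*J_\nu=1_Y$. So $\Pi_0\ge\Pi_1\ge\dots\ge\Pi_K$ are nonzero projections. By (9), $\Pi_\nu Q_\nu\Pi_\nu=c_\nu\Pi_\nu$. Testing on a unit vector in the range of $\Pi_K$ gives
$$\Big\|\sum_{\nu=1}^KQ_\nu\Big\|\ge K/C.\tag{10}$$

Let $x\in\Omega_1\cdots\Omega_\nu$ and $y\in Y$. By Lemma 3(b), replacing one block of $x$ by a block of the same type does not change $\ell(xy)$. So $\ell(xy)$ is independent of $x$. This has two consequences.

First, $\partial\Pi_\nu=0$, since the nonzero entries of $\Pi_\nu$ are at pairs $(xy,x'y)$.

Second, define $\varphi_\nu(y)=\ell(xy)-\ell(x)$ on $Y$, and $\varphi_\nu=\ell$ off $Y$. A single application of Lemma 3(a) gives $|\varphi_\nu-\ell|\le C$, uniformly in $\nu$. Comparing matrix entries,
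$$B_\nu:=\partial^kQ_\nu=J_{\nu-1}\,\partial^k_{\varphi_{\nu-1}}(U_\nu U_\nu^*)\,J_{\nu-1}^*.$$
So $\|B_\nu\|\le C$ by Proposition 2(c).

We have $B_\nu=\Pi_{\nu-1}B_\nu\Pi_{\nu-1}$ and $\Pi_\nu B_\nu\Pi_\nu=\partial^k(c_\nu\Pi_\nu)=0$. With $\Delta_\nu=\Pi_{\nu-1}-\Pi_\nu$, it follows that
$$B_\nu=\Delta_\nu B_\nu+\Pi_\nu B_\nu\Delta_\nu.$$
The $\Delta_\nu$ are mutually orthogonal projections. So the first terms have orthogonal ranges, and so do the adjoints of the second terms. Therefore
$$\Big\|\partial^k\sum_{\nu=1}^KQ_\nu\Big\|\le C\sqrt K.\tag{11}$$

It remains to replace $Q_\nu$ by an element of the group algebra. Put
$$a_\nu=\eta_{\nu-1}V_\nu V_\nu^*\eta_{\nu-1}^*\in\mathbb CG.$$
Since $U_\nu$ has range in $\ell^2(Y)$,
$$a_\nu-Q_\nu=\eta_{\nu-1}(V_\nu V_\nu^*-U_\nu U_\nu^*)\eta_{\nu-1}^*.$$
By Lemma 1, each $g_\sigma z^j$ at stage $\nu$ has length at most $Cr_\nu$. So Proposition 2 and (F3) give
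$$\|a_\nu-Q_\nu\|\le C'r_\nu^{-n/2},\qquad\|\partial^k(a_\nu-Q_\nu)\|\le C'r_\nu^{k-n/2},\qquad0\le\tau(a_\nu)\le C'r_\nu^{-n}.$$
Here $C'$ depends on $m_1,\dots,m_{\nu-1}$ but not on $m_\nu$. Since $n>2k$, we can choose $m_\nu$ so that all three bounds are at most $1/K$.

Let $a=\sum_\nu(a_\nu-\tau(a_\nu)1)$. By (10) and (11),
$$\tau(a)=0,\qquad\|a\|\ge K/C-2,\qquad L_k(a)\le C\sqrt K+1.$$
Since $K$ is arbitrary, (F2) proves Theorem A. ∎

## 5. Proof of Theorem B

### 5.1. The generating set $S$

Free groups are metric by [OR]. So the first assertion follows from the next proposition. The slicing argument in its proof follows [AK].

**Proposition 5.** *Let $N$ have polynomial growth, with any word length $\ell_N$. Let $H$ have a metric word length $\ell_H$. Then the word length $\ell_N+\ell_H$ on $N\times H$ is metric.*

*Proof.* By polynomial growth, some sequence of balls $B_j\subset N$, of radii $R_j$, is a Følner sequence. Put
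$$\varphi_j(x)=|B_j|^{-1}\sum_{y\in B_j}\big(\ell_N(xy)-\ell_N(y)\big).$$
On $xB_j\triangle B_j$ we have $|\ell_N-R_j|\le\ell_N(x)$. Hence
$$|\varphi_j(x)|\le\ell_N(x)\,|xB_j\triangle B_j|/|B_j|\longrightarrow0.$$
By (F4), $\varphi_j+\ell_H$ is admissible on $N\times H$, and so is its limit $\ell_H$. Thus
$$\|\partial_{\ell_H}a\|\le L(a),\qquad\|\partial_{\ell_N}a\|\le2L(a).$$

The states $\chi_j(x)=|xB_j\cap B_j|/|B_j|$ of $C_r^*(N)$ are finitely supported and converge weak\* to the trivial character $\chi$. By [CR], $\epsilon_j:=d_1(\chi_j,\chi)\to0$.

Let $a=\sum_{x\in N}x\otimes a_x$ satisfy $\tau(a)=0$ and $L(a)\le1$. For unit vectors $\zeta,\zeta'\in\ell^2(N\times H)$ set
$$c=\sum_x\langle(x\otimes a_x)\zeta,\zeta'\rangle\,x\in\mathbb CN.$$
Then $\partial c$ is a contractive slice of $\sum_x\partial x\otimes x\otimes a_x$. The unitary $\delta_y\otimes\delta_{y'}\mapsto\delta_y\otimes\delta_{y^{-1}y'}$ on the first two factors conjugates this operator to $\sum_x\partial x\otimes1\otimes a_x$. So $\|\partial c\|\le2$, and $|\chi(c)-\chi_j(c)|\le2\epsilon_j$. Taking the supremum over $\zeta,\zeta'$ gives
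$$\Big\|a-\sum_x\chi_j(x)\,x\otimes a_x\Big\|\le2\epsilon_j.$$

Each $a_x$ satisfies $\|\partial_{\ell_H}a_x\|\le1$. Also $|\tau(a_x)|\le1$, since $\|\ell a\|_2\le L(a)$ and $\tau(a)=0$. So the $a_x$ lie in a fixed totally bounded subset of $\mathbb CH$. As $\chi_j$ is finitely supported, (F1) finishes the proof. ∎

### 5.2. The generating set $S'$

Put $N=N_2\times N_2$ and $\bar f_i=t_if_i$. The subgroup $F=\langle\bar f_1,\bar f_2,u_0,u_1\rangle$ is free on these generators. Every $v\in\Gamma$ is uniquely $v=x\,w(v)$ with $x\in N$ and $w(v)\in F$.

Call $s_i^{\pm1},t_i^{\pm1}$ *nilpotent letters*. Take an $S'$-word for $v$ and consider the free reduction of its other letters. Delete each $u$-letter that cancels, and replace each $\bar f_i^{\pm1}$ that cancels by $t_i^{\pm1}$. This changes no coordinate in the direct product $\Gamma$. Therefore
$$\ell(v)=|w(v)|+c(v),\tag{12}$$
where $c(v)$ is the least number of nilpotent letters that must be inserted into the reduced word $w(v)$ to obtain a word for $v$.

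Let $r=2^m$ and $d=2m$. Fix a bijection $\sigma\mapsto(q_1,q_2)$ from $\Sigma$ to $\{0,\dots,r-1\}^2$, and put
$$H_\sigma=\prod_{i=1}^2\big(\bar f_i^{-q_i}u_0^{r-q_i}\bar f_i^{2r}u_0\bar f_i^{-2r}u_0\big),\qquad g_\sigma=H_\sigma\,\sigma.$$
With $y=T-1\in A_2$, define in the group algebra
$$h_0=r^{-2}(1-z^r)\sum_{0\le j,l<r}y^jz^l,\qquad h=h_0\otimes h_0\in\mathbb C[A_2\times A_2].$$
Then $\|h\|_1=4$, and the support $Z$ of $h$ contains $e$.

In the ring $A_2$ we have $jy=T^j-1-\binom j2z$. By Lemma 1, each coordinate of each element of $Z$ is therefore a sum of at most $18$ terms $\pm T^p$ with $0\le p\le2r$.

The $H_\sigma$ are distinct reduced words of equal length. If $v\notin X_\sigma$ and $\alpha\in Z$, then $w(g_\sigma\alpha v)$ is $H_\sigma$ followed by the reduced form of $\sigma w(v)$. This proves (H1), and shows that
$$|w(g_\sigma\alpha v)|=|H_\sigma|+d+|w(v)|-2j_\sigma(v).$$
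By (12), hypothesis (H2) follows from the next lemma.

**Lemma 6.** *If $v\notin X_\sigma\cup X_{\sigma'}$ and $\alpha,\alpha'\in Z$, then $c(g_{\sigma'}\alpha'v)\le c(g_\sigma\alpha v)+72$.*

*Proof.* Write $v=x\,w(v)$. Take an optimal word for $g_\sigma\alpha v$ as in (12), and cut it after the last letter of $H_\sigma$. The two parts represent $H_\sigma x_1$ and $x_2\sigma w(v)$, where $x_1,x_2\in N$ and $x_1x_2=\alpha x$.

The reduced forms of $\sigma w(v)$ and $\sigma'w(v)$ have the same sequence of $\bar f$-letters, and $u_0,u_1$ commute with $N$. So the insertions in the second part also produce $x_2\sigma'w(v)$. It remains to produce $H_{\sigma'}\alpha'\alpha^{-1}x_1$ with at most $72$ more insertions than the first part uses. The two factors of $N$ can be treated separately, so fix $i\in\{1,2\}$.

Define the *height* of a place in the first part as minus the exponent sum of $\bar f_i$ to its right within that part. Its *level* is its height plus the exponent sum of the inserted letters $t_i^{\pm1}$ to its left. Moving the inserted letters to the right past $H_\sigma$ shows that the $i$-th coordinate of $x_1$ is
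$$\Big(\sum\pm T^{\mathrm{level}}\Big)\,t^{\kappa}.$$
The sum runs over the inserted letters $s_i^{\pm1}$, and $\kappa$ is the exponent sum of all inserted $t_i^{\pm1}$.

Let $\kappa_-\le0\le\kappa_+$ be the extreme partial exponent sums of the inserted $t_i^{\pm1}$. Heights lie in $[0,2r]$, so all levels lie in $I=[\kappa_-,\,2r+\kappa_+]$.

The word $H_{\sigma'}$ has three places of heights $0,2r,0$, in this order. Insert the same sequence of letters $t_i^{\pm1}$ at these places, so that $\kappa_-$ is attained at height $0$ and $\kappa_+$ at height $2r$. This is possible whichever extreme occurs first.

Levels change by at most one from place to place, so every integer in $I$ now occurs as a level. Insert the letters $s_i^{\pm1}$ at their former levels. Since $[0,2r]\subset I$, at most $36$ further letters produce the $i$-th coordinate of $\alpha'\alpha^{-1}$. ∎

We next bound $\varepsilon$. Let
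$$\mathcal D(\theta)=r^{-1}\sum_{0\le j<r}e^{2\pi ij\theta},\qquad\mathcal K(\phi)=(1-e^{2\pi ir\phi})\mathcal D(\phi).$$
The Fourier transform of $h_0$ is $\mathcal D(\theta)\mathcal K(\phi)$. Evaluating at $(0,1/(2r))$ gives $\|h_0\|\ge4/\pi$, so $\|h\|\ge1$.

Since $T^{-q}y=y-qz$, the transform of $t^{-q}h_0t^q$ is $\mathcal D(\theta-q\phi)\mathcal K(\phi)$. We claim that, with an absolute constant,
$$|\mathcal K(\phi)|^2\sum_{0\le q<r}|\mathcal D(\theta-q\phi)|^2\le C.\tag{13}$$

Put $\delta=\operatorname{dist}(\phi,\mathbb Z)$ and $\lambda=r\delta$. We may assume $\delta>0$, since $\mathcal K(0)=0$. We have $|\mathcal D(\theta)|\le\min\{1,(2r\operatorname{dist}(\theta,\mathbb Z))^{-1}\}$. So the sum of $|\mathcal D|^2$ over a $\delta$-separated subset of $\mathbb R/\mathbb Z$ is at most $C(1+1/\lambda)$.

Any $\lfloor1/\delta\rfloor$ consecutive values of $q$ give such a subset, and at most $1+2\lambda$ such runs cover all $q$. Also $|\mathcal K(\phi)|\le\min\{2\pi\lambda,1/\lambda\}$. The left side of (13) is therefore at most
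$$C(1+2\lambda)(1+1/\lambda)\min\{2\pi\lambda,1/\lambda\}^2,$$
which is bounded for $\lambda>0$. This proves (13).

The sum defining $\varepsilon^2$ factors over the two coordinates, and $|\Sigma|=r^2$. Hence $\varepsilon\le C/r$.

Put $a_m=VV^*$. The elements $g_\sigma\alpha$ have length at most $Cr$. So Proposition 2 and (F3) give
$$L(a_m)\le\|\partial(UU^*)\|+Cr\|VV^*-UU^*\|\le C,\qquad\liminf_m\|a_m\|\ge1,\qquad\tau(a_m)\to0.$$
If $(\Gamma,S')$ were metric, (F1) would give a subsequence converging in norm. Its limit would be a nonzero positive element of trace zero. This contradicts the faithfulness of $\tau$, and proves Theorem B. ∎

## 6. Proof of Theorem C

Write elements as $(E,m)$, with $E\subset\mathbb Z$ finite and $m\in\mathbb Z$. The product is
$$(E,m)(E',m')=(E\triangle(E'+m),\,m+m'),$$
and $s=(\{0\},0)$, $t=(\emptyset,1)$.

### The generating set $\{s,t\}$

Here $\ell(E,m)$ is $|E|$ plus the length of the shortest walk from $0$ to $m$ that visits every point of $E$.

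Fix a finite set $I\subset\mathbb Z$, and put $y_R^\pm=(I\cup\{-R,R\},\pm R)$. For fixed $x=(E,m)$ and large $R$,
$$\ell(xy_R^\pm)=|E\triangle(I+m)|+2+3R\mp m.$$
Put $\varphi_I(E,m)=|E\cap(I+m)|$. By (F4), the functions $|E|-2\varphi_I\pm m$ are admissible. Taking half-differences shows that $m$ and every $\varphi_I$ are admissible.

For admissible $\varphi$, differentiation gives $\|e^{i\theta\varphi}ae^{-i\theta\varphi}-a\|\le|\theta|L(a)$. So for $|\theta|\le\pi$, the diagonal unitary $u=e^{i\theta m+i\pi\varphi_I}$ satisfies
$$\|uau^*-a\|\le2\pi L(a).$$
Average over $\theta\in[-\pi,\pi]$ and over all $I\subset[-R,R]$, and let $R\to\infty$. The averages of $uau^*$ converge entrywise to the diagonal part of $a$, which is $\tau(a)1$. Hence $\|a-\tau(a)1\|\le2\pi L(a)$, and the diameter is at most $4\pi$.

### The generating set $\{t,st\}$

Now lamp $i$ may be switched for free on crossing the edge $[i,i+1]$. So $\ell(E,m)$ is the length of the shortest walk from $0$ to $m$ that crosses $[i,i+1]$ for every $i\in E$.

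Let $\Lambda_n$ be the finite subgroup generated by the lamps $0,\dots,n-1$, and let $p_n$ be its averaging projection. Put $a=\sum_{n=1}^Kp_n$. The $p_n$ decrease and $\tau(p_n)=2^{-n}$, so $\|a\|=K$ and $\tau(a)\le1$. By (F2), it suffices to show that $L(a)\le60$.

Both $a$ and $D$ preserve each subspace $\ell^2(\Lambda_Kx)\cong(\mathbb C^2)^{\otimes K}$. Fix one of them. Let $\rho=1+\max(E\cap[0,K-1])$, with $\rho=0$ if this set is empty. A walk from $0$ crosses all required edges in $[0,K]$ exactly when it visits $\rho$. So on this coset $\ell$ is a function of $\rho$, with increments $c_j\in[0,2]$. Thus
$$D=\mathrm{const}-\sum_{j=0}^{K-1}c_jq_j,$$
where $q_j$ projects onto the configurations in which the lamps $j,\dots,K-1$ are off.

Let $\zeta_j$ be the normalized indicator of these configurations, for $0\le j\le K$. If $j\ge n$, then $q_j$ and $p_n$ commute. If $j<n$, computing in each tensor factor gives $q_jp_n=2^{-(n-j)/2}\zeta_j\zeta_n^*$. Hence
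$$[D,a]=B^*-B,\qquad B=\sum_{0\le j<n\le K}c_j2^{-(n-j)/2}\zeta_j\zeta_n^*.$$
By the Schur test, the Gram matrix $\langle\zeta_j,\zeta_n\rangle=2^{-|n-j|/2}$ has norm at most $6$, and the coefficient matrix $(c_j2^{-(n-j)/2})_{j<n}$ has norm at most $5$. So $\|B\|\le30$ and $L(a)\le60$. ∎

## References

- [AC] C. Antonescu, E. Christensen, *Metrics on group C\*-algebras and a non-commutative Arzelà–Ascoli theorem*, J. Funct. Anal. 214 (2004), 247–259.
- [Au] A. Austad, *Compact quantum metric spaces from weakly geodesic length functions on hyperbolic groups*, arXiv:2608.28303.
- [AK] A. Austad, D. Kyed, *Cartesian products of groups as quantum metric spaces*, arXiv:2611.18178.
- [CR] M. Christ, M. A. Rieffel, *Nilpotent group C\*-algebras as compact quantum metric spaces*, Canad. Math. Bull. 60 (2017), 77–94.
- [CHR] L. Ciobanu, D. F. Holt, S. Rees, *Rapid decay is preserved by graph products*, arXiv:1110.6831.
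- [Co] A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems 9 (1989), 207–220.
- [Ha] U. Haagerup, *An example of a non nuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1979), 279–293.
- [Jo] P. Jolissaint, *Rapidly decreasing functions in reduced C\*-algebras of groups*, Trans. Amer. Math. Soc. 317 (1990), 167–196.
- [Kl] M. Klisse, *Word-length spectral triples of $(\mathbb Z/2\mathbb Z)\wr\mathbb F_d$ are not metric*, arXiv:2608.12080.
- [La] F. Latrémolière, *The covariant Gromov–Hausdorff propinquity*, arXiv:1805.11229.
- [OR] N. Ozawa, M. A. Rieffel, *Hyperbolic group C\*-algebras and free-product C\*-algebras as compact quantum metric spaces*, Canad. J. Math. 57 (2005), 1056–1079.
- [Ri] M. A. Rieffel, *Group C\*-algebras as compact quantum metric spaces*, Doc. Math. 7 (2002), 605–651.
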